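\documentclass[aps,amssymb,showkeys]{revtex4}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Sh}{\widehat{\mathcal{S}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{A short proof of the Catalan bound for a system of null-state partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Partition functions for multiple Schramm-L\"owner evolution (SLE$_\kappa$) satisfy $2N$ null-state equations and three conformal Ward identities in $2N$ variables. Flores and Kleban proved that if $\kappa\in(0,8)$, then the solutions with power-law growth form a space of dimension at most $C_N$, the $N$th Catalan number. We give an elementary proof that uses only the highest-order terms of the equations. At an interior point, the first nonzero Taylor term of a solution is a multilinear polynomial annihilated by three explicit derivations. A two-term recursion bounds the dimension of the space of such polynomials of degree $N-m$ by the number of Dyck paths of height $m$, and summing over $m$ gives $C_N$. The proof works for every $\kappa>0$ and needs no growth condition. In an independent section, we use Liouville's theorem to recover the companion result of Flores and Kleban, that for $\kappa\in(0,8)$ a solution is determined by its $C_N$ iterated boundary limits.
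\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Take a critical lattice model, such as percolation, in a polygon whose $2N$ sides are alternately wired and free. The interfaces that start from the vertices join them in pairs without crossing, and the number of possible pairings is the Catalan number
\be C_N=\frac{(2N)!}{N!(N+1)!}.\ee
For percolation in a rectangle, J.\ Cardy \cite{cardy} predicted the probabilities of the two pairings by solving a differential equation from conformal field theory (CFT) \cite{bpz}. In general, after the polygon is mapped onto the upper half-plane, CFT predicts that the partition function is a function $F$ on
\be \Omega_0:=\{\bx\in\mathbb{R}^{2N}\,|\,x_1<x_2<\ldots<x_{2N}\}\ee
that obeys the \emph{null-state partial differential equations} (PDEs)
\be\label{null}\Bigg[\frac{\kappa}{4}\partial_j^2+\sum_{k\neq j}\left(\frac{\partial_k}{x_k-x_j}-\frac{\theta_1}{(x_k-x_j)^2}\right)\Bigg]F=0,\qquad j\in\{1,2,\ldots,2N\},\qquad\theta_1:=\frac{6-\kappa}{2\kappa},\ee
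and the \emph{conformal Ward identities}
\be\label{ward}\sum_k\partial_kF=0,\qquad\sum_k(x_k\partial_k+\theta_1)F=0,\qquad\sum_k(x_k^2\partial_k+2\theta_1x_k)F=0.\ee
The parameter $\kappa>0$ depends on the model. The same system governs multiple SLE$_\kappa$ \cite{bbk,dub}, where one expects exactly one independent solution for each pairing.

S.\ M.\ Flores and P.\ Kleban \cite{fk1,fk2} proved the upper bound that this picture suggests. Their space $\mathcal{S}_N$ consists of the real classical solutions of (\ref{null}, \ref{ward}) for which there are constants $C,p>0$ with
\be\label{growth}|F(\bx)|\leq C\prod_{i<j}\max\{|x_j-x_i|^{p},|x_j-x_i|^{-p}\}\quad\text{on $\Omega_0$},\ee
and the main theorem of \cite{fk1} is that $\dim\mathcal{S}_N\leq C_N$ for $\kappa\in(0,8)$. They collapse intervals one after another to define a map $v:\mathcal{S}_N\rightarrow\mathbb{R}^{C_N}$, and they show that it is injective. The construction of $v$ rests on Green functions and iterated Schauder estimates. Its injectivity rests on a vanishing lemma whose proof, by way of the Jacobi heat kernel, fills \cite{fk2}. The matching lower bound is proved in \cite{fk3}.

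The closest earlier work, and the simplest proof that we know of, is that of M.\ Chen, C.\ Huang, and H.\ Wu \cite{chw}. It builds on the observation of Huang and Wu \cite{hw} that a solution of the null-state PDEs is analytic and is determined by its square-free derivatives at one point. In \cite{chw}, the PDEs are rewritten as a first-order system for these derivatives. A triangular change of the unknowns brings this system to Knizhnik-Zamolodchikov form and turns the Ward operators into explicit matrices. An $\mathfrak{sl}_2$ action and its Casimir operator then give the spectrum of the dilation matrix. This yields the exact dimension $C_N$, without (\ref{growth}), for $\kappa\in(0,8)$, along with much other information. The spectral calculation extends to larger $\kappa$ away from certain resonant values, and \cite{chw} treats the first of these, $\kappa=8$, separately.

\subsection{Objectives and organization}

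Our objective is to prove the upper bound without boundary estimates, without a first-order system, and without any calculation involving the lower-order terms of (\ref{null}, \ref{ward}). We drop the growth condition too.

\begin{defn}For $N\geq1$, we write $\Sh_N$ for the vector space of all $C^2$ functions $F:\Omega_0\rightarrow\mathbb{R}$ that satisfy (\ref{null}, \ref{ward}), so $\mathcal{S}_N\subset\Sh_N$. We also set $\Sh_0:=\mathbb{R}$.
\end{defn}

In section \ref{local}, we reduce the problem to one about polynomials. In section \ref{upper}, we solve that problem and conclude that $\dim\Sh_N\leq C_N$ for all $\kappa>0$ (theorem \ref{main}). These two sections are the whole proof of the bound. They use one result from analysis, which \cite{fk1,hw} also use: \emph{every $C^2$ solution of a homogeneous linear second-order elliptic PDE with real-analytic coefficients is real-analytic} (Thm.\ 7.5.1 of \cite{horm}).

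Because lemma 15 of \cite{fk1} asserts the injectivity of $v$ along with the bound, we prove that statement too, in section \ref{boundary} (theorem \ref{inj}). That section is independent of the proof of theorem \ref{main}. None of our proofs invokes a result of \cite{fk1,fk2,fk3,hw,chw}.

\subsection{A survey of our approach}

We sort the solutions by their order of vanishing at one point $\bx\in\Omega_0$. If $P(\bu)$ is the first nonzero Taylor term of $F(\bx+\bu)$, then (\ref{null}) forces $P$ to have degree at most one in each variable. Also, (\ref{ward}) forces $P$ to be unchanged by $u_j\mapsto u_j+q(x_j)$ for every quadratic polynomial $q$. Neither condition involves $\kappa$.

For example, if $N=3$, then the constant, three independent linear forms, and the $6\times6$ determinant with rows $(1,x_j,x_j^2,x_j^3,u_j,x_ju_j)$ meet both conditions. The numbers $1,3,1$ also count the six-step Dyck paths of heights $3,2,1$. To explain this, we remove the variables one at a time by sending a coordinate of $\bx$ to zero or to infinity. Each removal splits the problem in two, and the two parts correspond to an up step and a down step. For polynomials of degree $N-m$, we send coordinates to zero until the path first reaches height $m$, and to infinity afterward.

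These spaces of polynomials are familiar in algebraic geometry, as graded pieces of Cox-Nagata rings for points on a rational normal curve \cite{ct,sx}. Such rings are related to the Verlinde formula in \cite{sx}, and \cite{lps} gives a general dimension formula for the corresponding linear systems. Lattice paths are used to compute or bound similar Hilbert functions in \cite{cln,jlmos}, and our recursion (\ref{rec}) is a form of the Clebsch-Gordan rule. We need none of these results. What we contribute is the observation that the highest-order terms alone give the sharp bound, together with a direct count.

\section{Local behavior of solutions}\label{local}

To obtain a recursion that closes, we allow powers of two of the three derivations that come from the Ward identities. We call a polynomial \emph{multilinear} if it has degree at most one in each variable.

\begin{defn}For $n\geq0$ and any $\bx\in\mathbb{R}^n$, we define the commuting operators
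\be E_0:=\sum_{j=1}^n\frac{\partial}{\partial u_j},\qquad E_1:=\sum_{j=1}^nx_j\frac{\partial}{\partial u_j},\qquad E_2:=\sum_{j=1}^nx_j^2\frac{\partial}{\partial u_j}.\ee
For integers $a,c\geq0$, we let $K_{n,d}^{a,c}(\bx)$ be the space of real multilinear polynomials $P(u_1,\ldots,u_n)$, homogeneous of degree $d$, such that
\be E_0^aP=0,\qquad E_1P=0,\qquad E_2^cP=0.\ee
This space is zero if $a=0$, if $c=0$, or if $d$ is not a nonnegative integer. Finally, we set
\be\mu_{n,d}(a,c):=\min_{\bx\in\mathbb{R}^n}\dim K_{n,d}^{a,c}(\bx).\ee
\end{defn}

The space $K_{n,d}^{a,c}(\bx)$ is the kernel of a matrix with entries polynomial in $\bx$, so the minimum is attained outside the zero set of some nonzero polynomial. Hence, every nonempty open subset of $\mathbb{R}^n$ contains a point that has no zero coordinate and attains any given finite collection of these minima. We call such a point \emph{generic}.

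\begin{lem}\label{taylor}For all $\kappa>0$ and $N\geq1$, we have $\dim\Sh_N\leq\sum_{d=0}^{2N}\mu_{2N,d}(1,1)$.
\end{lem}

\begin{proof}The sum of the PDEs (\ref{null}) has analytic coefficients, and its principal part is $\kappa/4$ times the Laplacian. Thus, every $F\in\Sh_N$ is analytic. We fix a generic $\bx\in\Omega_0$ and let $V_d\subset\Sh_N$ comprise the solutions whose Taylor series at $\bx$ have no terms of degree less than $d$. For $F\in V_d$, we write
\be F(\bx+\bu)=P(\bu)+O(|\bu|^{d+1}),\ee
with $P$ homogeneous of degree $d$. The terms of degree $d-2$ in (\ref{null}) give $\partial^2P/\partial u_j^2=0$ for each $j$, so $P$ is multilinear. The terms of degree $d-1$ in (\ref{ward}) give $E_0P=E_1P=E_2P=0$. Therefore, $F\mapsto P$ embeds $V_d/V_{d+1}$ in $K_{2N,d}^{1,1}(\bx)$. The latter space is zero for $d>2N$, so $V_{2N+1}=\bigcap_dV_d$. This intersection is zero because the solutions are analytic and $\Omega_0$ is connected. Adding the dimensions of the quotients proves the lemma.
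\end{proof}

\section{An upper bound for $\dim\mathcal{S}_N$}\label{upper}

We need three facts about the numbers $\mu_{n,d}(a,c)$.

\begin{lem}\label{rules}The following are true.
\begin{enumerate}
\item\label{van} If $2d>n$, then $\mu_{n,d}(a,c)=0$.
\item\label{sym} $\mu_{n,d}(a,c)=\mu_{n,d}(c,a)$.
\item\label{step} If $n\geq1$ and $a\geq1$, then
\be\label{rec}\mu_{n,d}(a,c)\leq\mu_{n-1,d}(a+1,c)+\mu_{n-1,d-1}(a-1,c).\ee
\end{enumerate}
\end{lem}

\begin{proof}For item \ref{van}, we take $\bx=(1,\ldots,1)$, a polynomial $P\in K_{n,d}^{a,c}(\bx)$, and a set $S$ of $d$ indices. We split $E_1=A+B$, where $A$ has the terms with $j\in S$. Because $AP=-BP$, we have $A^dP=(-B)^dP$. The left side is $d!$ times the coefficient of $\prod_{j\in S}u_j$ in $P$. The right side is zero, because $P$ is multilinear and $B$ involves only $n-d<d$ variables. Hence, $P=0$.

For item \ref{sym}, we take $\bx$ generic. The substitution $P\mapsto P(x_1^2u_1,\ldots,x_n^2u_n)$ carries the operators $E_0,E_1,E_2$ at $\bx$ to the operators $E_2,E_1,E_0$ at $(1/x_1,\ldots,1/x_n)$. Thus $\mu_{n,d}(c,a)\leq\mu_{n,d}(a,c)$, and exchanging $a$ and $c$ gives equality.

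For item \ref{step}, we take $\bx=(\bx',0)$ with $\bx'\in\mathbb{R}^{n-1}$ generic. We write $P\in K_{n,d}^{a,c}(\bx)$ as $P_0+u_nP_1$, with $P_0$ and $P_1$ free of $u_n$. Because $x_n=0$, the operators $E_1$ and $E_2^c$ annihilate $P_0$ and $P_1$ separately. With $E:=E_0-\partial/\partial u_n$, the condition $E_0^aP=0$ reads
\be E^aP_0+aE^{a-1}P_1=0,\qquad E^aP_1=0.\ee
Applying $E$ to the first equation gives $E^{a+1}P_0=0$, so $P\mapsto P_0$ maps into $K_{n-1,d}^{a+1,c}(\bx')$. On the kernel of this map, the first equation gives $E^{a-1}P_1=0$, so $P\mapsto P_1$ embeds that kernel in $K_{n-1,d-1}^{a-1,c}(\bx')$. This proves (\ref{rec}).
\end{proof}

A \emph{Dyck path} is a walk on the nonnegative integers, with steps $\pm1$, from zero to zero. Its \emph{height} is its largest value. There are $C_N$ Dyck paths with $2N$ steps.

\begin{theorem}\label{main}For all $\kappa>0$ and $N\geq1$, we have $\dim\mathcal{S}_N\leq\dim\Sh_N\leq C_N$.
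\end{theorem}

\begin{proof}We fix $m\in\{0,1,\ldots,N\}$. By lemma \ref{taylor} and item \ref{van} of lemma \ref{rules}, it suffices to bound $\mu_{2N,N-m}(1,1)$ by the number of Dyck paths with $2N$ steps and height $m$. We let
\be f_n(s):=\mu_{n,\,(n-s)/2}(m+1,\,m+1-s),\qquad g_n(s):=\mu_{n,\,(n+s)/2-m}(s+1,\,1).\ee

By item \ref{sym}, we may apply (\ref{rec}) to the second argument of $\mu$. This gives
\be f_n(s)\leq f_{n-1}(s-1)+f_{n-1}(s+1),\qquad n\geq1,\quad 0\leq s\leq m.\ee
Here, $f_n(-1)=0$ by item \ref{van}, and $f_n(m+1)=0$ because $c=0$. Also, $f_0(0)\leq1$, and $f_0(s)=0$ for $s>0$ because the degree is negative. By induction on $n$, $f_n(s)$ is at most the number of $n$-step walks in $\{0,1,\ldots,m\}$ from $s$ to zero.

Applying (\ref{rec}) to the first argument of $\mu$ gives
\be g_n(s)\leq g_{n-1}(s+1)+g_{n-1}(s-1),\qquad n\geq1,\quad 0\leq s<m.\ee
Here, $g_n(-1)=0$ because $a=0$, and $g_n(m)=f_n(m)$ by definition. Also, $g_0(s)=0$ for $0\leq s<m$ because the degree is negative. By induction on $n$, $g_n(s)$ is at most the number of $n$-step walks in $\{0,1,\ldots,m\}$ from $s$ to zero that visit $m$. Since $g_{2N}(0)=\mu_{2N,N-m}(1,1)$, the theorem follows.
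\end{proof}

This completes the proof of the bound. The same proof applies on any connected open subset of $\Omega_0$. It also applies if we replace the terms of order less than two in (\ref{null}), and those of order zero in (\ref{ward}), by any other such terms with analytic coefficients.

\section{Boundary behavior and the dual space}\label{boundary}

In this section, $\kappa\in(0,8)$, and we prove that the map $v$ of \cite{fk1} is injective. The map, the statements of items \ref{exist} and \ref{comm} below, and the plan of reducing injectivity to a vanishing lemma are due to Flores and Kleban, who also obtain Frobenius expansions in \cite{fk4}. We replace their Schauder estimates by an ordinary differential equation (ODE), and the analysis of \cite{fk2} by Liouville's theorem.

To obtain the ODE, we pass to square-free derivatives, as in \cite{hw}. Suppose that $X_1,\ldots,X_r$ are commuting vector fields that preserve a ring $\mathcal{R}$ of functions, and that each $X_j^2H$ is an $\mathcal{R}$-linear combination of $H,X_1H,\ldots,X_rH$. Then every iterated derivative of $H$ along these fields is an $\mathcal{R}$-linear combination of the functions
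\be X_SH:=\Big(\prod_{j\in S}X_j\Big)H,\qquad S\subset\{1,2,\ldots,r\}.\ee
Indeed, if some $X_j$ occurs twice, then substituting for $X_j^2H$ and using the product rule lowers the order. We call this the \emph{square-free reduction}. By the \emph{$i$th wall}, we mean the part of $\partial\Omega_0$ where $x_i=x_{i+1}$ and no other coordinates coincide.

\begin{lem}\label{wall}Let $\kappa\in(0,8)$, $F\in\Sh_N$, and $i\in\{1,2,\ldots,2N-1\}$.
\begin{enumerate}
\item\label{exist} The limit $\ell_iF:=\lim_{x_{i+1}\downarrow x_i}(x_{i+1}-x_i)^{2\theta_1}F$ exists, is independent of $x_i$, and belongs to $\Sh_{N-1}$.
\item\label{comm} The limits for two disjoint pairs of neighboring coordinates commute.
\item\label{refl} If $\ell_iF=0$, then $(x_{i+1}-x_i)^{-2/\kappa}F$ extends analytically across the $i$th wall, and the extension is symmetric in $x_i$ and $x_{i+1}$.
\end{enumerate}
\end{lem}

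\begin{proof}We use the coordinates $x:=x_i$, $\delta:=x_{i+1}-x_i$, and $\bxi:=(x_k)_{k\neq i,i+1}$, with $\partial_k:=\partial/\partial\xi_k$, and we set
\be H:=\delta^{2\theta_1}F,\qquad D:=\delta\partial_\delta,\qquad\beta:=\frac{8}{\kappa}-1>0.\ee
The coordinates $\bxi$ and the pair $(x,x+\delta)$ respectively contribute the following operators, acting on $H$, to a null-state PDE centered on some other point $z$:
\be\label{TQ}T(z):=\sum_k\left(\frac{\partial_k}{\xi_k-z}-\frac{\theta_1}{(\xi_k-z)^2}\right),\qquad Q(z):=\frac{\partial_x}{x-z}-\frac{D}{(x-z)(x+\delta-z)}-\frac{\theta_1\delta^2}{(x-z)^2(x+\delta-z)^2}.\ee
We let $\mathcal{N}_k$ and $\mathcal{W}_0,\mathcal{W}_1,\mathcal{W}_2$ be the operators of (\ref{null}) and (\ref{ward}) in the variables $\bxi$ alone. The PDE centered on $x_{i+1}$, its difference from that centered on $x_i$, the other null-state PDEs, and the Ward identities respectively become
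\begin{gather}
\label{A}\tfrac{\kappa}{4}D(D-\beta)H=\delta\,[\partial_x-\delta\,T(x+\delta)]H,\\
\label{B}\tfrac{\kappa}{2}(\beta-D)\partial_xH=\delta\,[T(x+\delta)-T(x)-\tfrac{\kappa}{4}\partial_x^2]H,\\
\label{C}\mathcal{N}_kH=-Q(\xi_k)H,\\
\label{W}\mathcal{W}_0H=-\partial_xH,\qquad\mathcal{W}_1H=-[x\partial_x+D]H,\qquad\mathcal{W}_2H=-[x^2\partial_x+(2x+\delta)D]H.
\end{gather}
The first identity of (\ref{W}) lets us replace $\partial_x$ by $-\sum_k\partial_k$. By (\ref{A}, \ref{C}), the square-free reduction then applies to the fields $D$ and $\partial_k$. The ring $\mathcal{R}$ is generated over $\mathbb{R}$ by the coordinates of $\bx$ and the reciprocals of their differences other than $\pm\delta$, so its elements are analytic across the $i$th wall.

We let $U$ be the vector of square-free derivatives of $H$ in $\bxi$, and we split it as $U=Z_0+Z_1$ with $Z_1:=DU/\beta$. Applying each of these derivatives to (\ref{A}) and reducing the right side, we find that $Z:=(Z_0,Z_1)$ satisfies
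\be\label{ode}\partial_\delta Z=\left(\frac{\Lambda}{\delta}+B\right)Z,\qquad\Lambda:=\begin{pmatrix}0&0\\0&\beta I\end{pmatrix},\ee
where $B$ is a matrix with entries in $\mathcal{R}$.

\emph{Item \ref{exist}.} The estimates that follow hold for $0<\delta\leq b$ with $b$ small, locally uniformly in $(x,\bxi)$. Because $\Lambda\geq0$ and $B$ is bounded, we have $\partial_\delta|Z|^2\geq-2C|Z|^2$ for some constant $C$. Thus,
\be\label{mono}|Z(\delta)|\leq e^{Cb}|Z(b)|.\ee
Now (\ref{ode}) gives $\partial_\delta Z_0=O(1)$ and $\partial_\delta(\delta^{-\beta}Z_1)=O(\delta^{-\beta})$. After integrating from $\delta$ to $b$, we see that $Z_0$ converges and $Z_1\rightarrow0$ as $\delta\downarrow0$. By the square-free reduction, all derivatives of $H$ along $D$, $\partial_k$, and $\partial_x$ converge locally uniformly. Hence, $\ell_iF$ is smooth, the limit commutes with derivatives in $(x,\bxi)$, and $DH$ tends to zero together with these derivatives. In the limit, (\ref{B}) gives $\partial_x\ell_iF=0$, and then (\ref{C}, \ref{W}) give $\ell_iF\in\Sh_{N-1}$.

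\emph{Item \ref{comm}.} We call the second pair $(y,y+\epsilon)$, remove it from $\bxi$, and now set $H:=(\delta\epsilon)^{2\theta_1}F$ and $D':=\epsilon\partial_\epsilon$. This pair enters (\ref{A}, \ref{C}) through its own copy of the operator $Q$ in (\ref{TQ}), whose coefficients are regular at $\epsilon=0$. Because $x\neq y$, the first two Ward identities,
\be(\partial_x+\partial_y)H=-\mathcal{W}_0H,\qquad(x\partial_x+y\partial_y)H=-(\mathcal{W}_1+D+D')H,\ee
eliminate $\partial_xH$ and $\partial_yH$. So (\ref{A}), its counterpart for the second pair, and (\ref{C}) permit the square-free reduction for the fields $D,D',\partial_k$, with coefficients regular at $\delta=\epsilon=0$. We include $D'$ among the derivatives that form $U$ and obtain (\ref{ode}) again, with $B$ bounded for $0<\delta,\epsilon\leq b$. The vector $Z|_{\delta=b}$ stays bounded as $\epsilon\downarrow0$, by the previous paragraph applied to the second pair. The estimates of that paragraph therefore show that $H$ converges as $\delta\downarrow0$ uniformly in $\epsilon$, so the two limits commute.

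\emph{Item \ref{refl}.} We return to a single pair and work near a point of the wall. We expand $B=\sum_lB_l\delta^l$, with $\|B_l\|\leq M^{l+1}$ for $(x,\bxi)$ in a complex neighborhood, and we define
\be\Phi_0:=\begin{pmatrix}0\\I\end{pmatrix},\qquad\Phi_r:=(r+\beta-\Lambda)^{-1}\sum_{l=0}^{r-1}B_{r-1-l}\Phi_l\quad\text{for $r\geq1$}.\ee
The inverse has norm $1/r$, so $\|\Phi_r\|\leq M^r$ by induction. Thus, $\Phi:=\sum_r\Phi_r\delta^r$ is analytic in $(x,\delta,\bxi)$, and $\delta^\beta\Phi$ solves (\ref{ode}). The lower block of $\Phi$ is invertible at $\delta=b$ for small $b$. Hence, there is an analytic vector $w(x,\bxi)$ such that the solution $Y:=Z-\delta^\beta\Phi w$ of (\ref{ode}) has lower block $Y_1(b)=0$.

If $\ell_iF=0$, then $Z$, and so $Y$, tends to zero as $\delta\downarrow0$. Integrating the upper block of (\ref{ode}) from zero to $b$ and using (\ref{mono}) for $Y$, we find
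\be|Y(b)|=|Y_0(b)|\leq Cb\,e^{Cb}|Y(b)|.\ee
For small $b$, this forces $Y=0$. Therefore, $\Psi:=\delta^{-\beta}H=\delta^{-2/\kappa}F$ extends analytically across the wall.

Written as equations for $\Psi$, the null-state PDEs have rational coefficients, so they persist for $\delta<0$. That is, $|\delta|^{2/\kappa}\Psi$ satisfies (\ref{null}) on both sides of the wall. The system (\ref{null}) is invariant under the exchange $\sigma$ of $x_i$ and $x_{i+1}$, so $\delta^\beta(\Psi-\Psi\circ\sigma)$ satisfies (\ref{A}) for $\delta>0$. Now, $\Psi-\Psi\circ\sigma$ vanishes on the wall. If it had a first nonzero term $\delta^r\phi(x,\bxi)$, then $r\geq1$, and (\ref{A}) would give $(\beta+r)r\phi=0$, a contradiction. Hence, $\Psi=\Psi\circ\sigma$.
\end{proof}

If all of the limits $\ell_iF$ vanish, then item \ref{refl} lets one coordinate pass through all of the others without meeting a singularity. This produces an entire function of that coordinate.

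\begin{lem}\label{liouville}Let $\kappa\in(0,8)$, $N\geq1$, and $F\in\Sh_N$. If $\ell_iF=0$ for all $i\in\{1,2,\ldots,2N-1\}$, then $F=0$.
\end{lem}

\begin{proof}We define $G:=F\prod_{j<k}(x_k-x_j)^{-2/\kappa}$ on $\Omega_0$ and extend it to a symmetric function of $2N$ distinct real variables. Near the $i$th wall, the product of the factors other than $(x_{i+1}-x_i)^{-2/\kappa}$ is analytic and symmetric in $x_i$ and $x_{i+1}$. So by item \ref{refl} of lemma \ref{wall}, $G$ extends analytically to every point where exactly one pair of coordinates coincide. With $x_1<\ldots<x_{2N-1}$ fixed, the function
\be g(t):=G(x_1,\ldots,x_{2N-1},t)\ee
is therefore analytic on all of $\mathbb{R}$. It extends holomorphically to a union $\mathcal{O}\supset\mathbb{R}$ of open disks with real centers.

By (\ref{null}) and the square-free reduction for the fields $\partial/\partial x_j$, the square-free derivatives of $F$ satisfy a linear system of ODEs in $t=x_{2N}$. Its coefficients are rational, with finite poles only at $x_1,\ldots,x_{2N-1}$. Hence, $F$ and $g$ continue holomorphically from $t>x_{2N-1}$ to the simply connected domain $\mathbb{C}\setminus(-\infty,x_{2N-1}]$. This domain meets $\mathcal{O}$ in a connected set, so the two extensions of $g$ agree there. Thus, $g$ is entire.

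Next, we choose $\epsilon>0$ with $1+\epsilon x_1>0$. We have
\be F(\bx)=F\left(\frac{x_1}{1+\epsilon x_1},\ldots,\frac{x_{2N}}{1+\epsilon x_{2N}}\right)\prod_{j=1}^{2N}(1+\epsilon x_j)^{-2\theta_1},\ee
because the third identity of (\ref{ward}) says that the right side has zero derivative in $\epsilon$. As $t=x_{2N}\rightarrow\infty$, the last argument $1/(\epsilon+1/t)$ tends to $1/\epsilon$, and the limiting point lies in $\Omega_0$, where $F$ is analytic. So for large positive $t$,
\be g(t)=t^{\gamma}\varphi(1/t),\qquad\gamma:=-2\theta_1-\frac{2(2N-1)}{\kappa}=1-\frac{4N+4}{\kappa}<0,\ee
with $\varphi$ analytic at zero. This formula continues to all large $t$ off the negative axis, so by continuity $g(t)=O(|t|^\gamma)$ in every direction. By Liouville's theorem, $g=0$. Because $x_1,\ldots,x_{2N-1}$ were arbitrary, $F=0$.
\end{proof}

\begin{defn}\label{vdef}Let $\varsigma$ be one of the $C_N$ non-crossing pairings of $x_1,\ldots,x_{2N}$. We remove its pairs one at a time with the limit of lemma \ref{wall}, always choosing a pair whose members are neighbors among the remaining coordinates. This sends $F\in\Sh_N$ to a real number $[\mathscr{L}_\varsigma]F$. We define $v:\Sh_N\rightarrow\mathbb{R}^{C_N}$ by $v(F):=([\mathscr{L}_\varsigma]F)_\varsigma$.
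\end{defn}

Each equivalence class of limits in \cite{fk1} contains a sequence of this kind, so the restriction of $v$ to $\mathcal{S}_N$ is the map of that article. (A limit at infinity is also allowed there, but it is not needed to define $v$.)

\begin{theorem}\label{inj}For $\kappa\in(0,8)$, the number $[\mathscr{L}_\varsigma]F$ does not depend on the order chosen in definition \ref{vdef}, and $v$ is a linear injection.
\end{theorem}

\begin{proof}We prove the first claim by induction on $N$. Two orders that begin with the same pair agree by the induction hypothesis. If they begin with different pairs $\alpha$ and $\alpha'$, then that hypothesis lets us rearrange them so they begin with $\alpha,\alpha'$ and $\alpha',\alpha$ respectively and coincide afterward. They then agree by item \ref{comm} of lemma \ref{wall}.

Limits are linear, so $v$ is linear. If $F\neq0$, then by lemmas \ref{wall} and \ref{liouville}, some $\ell_iF$ is a nonzero element of $\Sh_{N-1}$. After $N$ such steps, we reach a nonzero number. The removed pairs form a non-crossing pairing, so $v(F)\neq0$.
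\end{proof}

Theorem \ref{inj} also gives lemma 14 of \cite{fk1}, the result of \cite{fk2}, in its original form: if $N>1$ and $\ell_iF=0$ for all $i\geq2$, then $F=0$. Indeed, every non-crossing pairing with $N>1$ contains a pair $(x_i,x_{i+1})$ with $i\geq2$, and removing that pair first shows that $v(F)=0$.

\section{Summary}

The solutions of the system (\ref{null}, \ref{ward}) form a space of dimension at most $C_N$, for every $\kappa>0$ and with no growth condition (theorem \ref{main}). The proof passes to leading Taylor terms at one point (lemma \ref{taylor}) and counts them by Dyck paths with the recursion of lemma \ref{rules}. Independently, for $\kappa\in(0,8)$, an ODE at each wall (lemma \ref{wall}) and Liouville's theorem (lemma \ref{liouville}) show that the iterated boundary limits determine a solution (theorem \ref{inj}). Together, the two theorems contain the main result of \cite{fk1}, including the part deferred to \cite{fk2}. For the lower bound, which is not part of that result, we refer to \cite{fk3,chw}.

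\end{document}
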